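\documentclass[12pt]{article}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Fp}{\mathbb{F}_p}

\begin{document}
\title{Cubic distances over the prime fields\\ without incidence theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a subset of the prime field $\Fp$. We give a short, self-contained proof that
\[|(A-A)^3+(A-A)^3|\gg \min\{|A|^{3/2},\,p\}.\]
This contains the theorem of Koh, Mojarrad, Pham, and Valculescu, who obtained the exponent $8/7$ for $|A|\le p^{7/12}$. The proof consists of one dimension count and one Wronskian in a single variable. It uses no incidence theorem, no sumset inequality, and no form of B\'ezout's theorem.
\end{abstract}

\section{Introduction}
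Throughout, $p$ is an odd prime and $\Fp$ is the field with $p$ elements. For $A,B\subset\Fp$, put $A\pm B=\{a\pm b\colon a\in A,\ b\in B\}$ and $A^3=\{a^3\colon a\in A\}$. The elements of $(A-A)^3+(A-A)^3$ are the \emph{cubic distances} between points of $A\times A$. The notation $X\gg Y$ stands for $X\ge cY$ with an absolute constant $c>0$.

Aksoy Yazici, Murphy, Rudnev, and Shkredov \cite{AMRS} showed that a small set $A$ gives rise to $\gg|A|^{36/35}$ cubic distances. Koh, Mojarrad, Pham, and Valculescu raised the exponent in the main theorem of \cite{KMPV}.

\begin{theorem}[\cite{KMPV}]\label{old}
Every $A\subset\Fp$ of size at most $p^{7/12}$ satisfies
\[|(A-A)^3+(A-A)^3|\gg |A|^{8/7}.\]
\end{theorem}

Their proof combines an energy estimate with two applications of the Pl\"unnecke--Ruzsa inequality. The energy estimate comes from Rudnev's point-plane incidence bound \cite{R}, which was itself derived from the Guth--Katz theory of lines in three-dimensional space.

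Stronger incidence bounds have recently become available. Lewko \cite{L} and, independently, Miao and Xie \cite{MX} proved that $m$ points and $n$ lines in $\Fp^2$ form
\begin{equation}\label{st}
O\big((mn)^{2/3}+m+n+mn/p\big)
\end{equation}
incidences. Yu \cite{Y} explains and sharpens both arguments, and a two-page proof is given in \cite{two}.\footnote{We have not seen the full text of \cite{two}, and make no claim about how its method compares with ours.} These results concern lines, whereas two of the curves attached to cubic distances can meet twice. With a considerably longer argument, Le Quang-Ham \cite[Theorem 1.2]{Q} extended \eqref{st} to two-parameter families of algebraic curves.

The purpose of this note is to prove the following estimate from first principles.

\begin{theorem}\label{main}
Every $A\subset\Fp$ satisfies
\[|(A-A)^3+(A-A)^3|\ge \frac1{84}\min\{|A|^{3/2},\,p\}.\]
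\end{theorem}

The minimum equals $|A|^{3/2}$ whenever $|A|\le p^{2/3}$, so Theorem \ref{old} follows, with a larger exponent and in a wider range. Our contribution is the proof rather than the exponent. Up to the constant, Theorem \ref{main} can also be deduced by applying the theorem of Le Quang-Ham to the curves $y=(b-x)^3+c$, in the manner of Elekes \cite{E}.

The argument closest to ours is that of Miao and Xie (see \cite[Section 3]{Y}). We borrow their construction of an auxiliary polynomial, with parabolas in place of lines; a related construction is the hidden-derivative interpolation of \cite{BCPZZ}. The parabolas arise because $(b-a)^3+a^3$ is quadratic in $a$, a cancellation already used in \cite{AMRS,KMPV}.

The simplification comes after the polynomial has been built. At that point Miao and Xie factor it, apply a B\'ezout-type bound to one part and its derivative, classify the exceptional factors, and treat those by a separate incidence count in the dual plane. The proofs in \cite{L,Q} also pass through B\'ezout's theorem. We observe that none of this is needed here. Our parabolas fall into large groups with a common leading coefficient. This forces the leading coefficient of the auxiliary polynomial to have zeros of high multiplicity, and a Wronskian shows that there are too many of them.

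Section 2 proves the Wronskian estimate, and Section 3 proves Theorem \ref{main}. Neither section relies on any of the results quoted above.

\section{Tools}
We need only one lemma. It is an instance of the classical count of the zeros of a Wronskian, which was used over finite fields in much the same way by Guruswami and Kopparty \cite{GK}.

\begin{lemma}\label{wronskian}
Let $G\in\Fp[y,z]$ be a non-zero polynomial with $\deg_yG=d<p$ and $\deg_zG<k$. Let $B\subset\Fp$ have $N\ge k$ elements, and suppose that $(y-b)^N$ divides $G(y,b)$ for every $b\in B$. Then
\[(N-k+1)^2\le kd.\]
\end{lemma}

\begin{proof}
Regard $G$ as a polynomial in $z$, and let $V\subset\Fp[y]$ be the linear span of its coefficients. Then $r=\dim V$ satisfies $1\le r\le k$. Choose a basis $f_1,\dots,f_r$ of $V$ consisting of monic polynomials of degrees $d_1<\dots<d_r\le d$, and form the Wronskian
\[W(y)=\det\big(f_j^{(i)}(y)\big)_{0\le i<r,\ 1\le j\le r}.\]
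Its degree is at most $e=d_1+\dots+d_r-\binom r2\le kd$. The coefficient of $y^e$ reduces by row operations to a Vandermonde determinant:
\[\det\big(d_j(d_j-1)\cdots(d_j-i+1)\big)_{i,j}=\prod_{j<l}(d_l-d_j).\]
This is non-zero in $\Fp$ because $d<p$. Hence $W\ne0$.

Since $\deg_zG<k$, there are at least $N-k+1$ elements $b\in B$ for which $G(y,b)$ is a non-zero member of $V$. For such a $b$, pass to a basis of $V$ containing $G(y,b)$, which only multiplies $W$ by a non-zero constant. The column formed by $G(y,b)$ and its first $r-1$ derivatives is divisible by $(y-b)^{N-k+1}$, and therefore so is $W$. Counting the roots of $W$ with multiplicity gives $(N-k+1)^2\le\deg W\le kd$.
\end{proof}

\section{Proof of Theorem \ref{main}}
Only one of the two cubes plays a role, so we first prove a bound in three variables.

\begin{lemma}\label{three}
Let $p>3$, and let $A,B,C\subset\Fp$ each have $N\ge1$ elements. Then
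\[|(B-A)^3+C|\ge\frac1{16}\min\{N^{3/2},\,p\}.\]
\end{lemma}

\begin{proof}
Put $S=(B-A)^3+C$ and $k=\lfloor\min\{N^{1/2},\,p/N\}\rfloor$. This minimum is at least $1$, so $k\ge1$ and $kN\ge\frac12\min\{N^{3/2},p\}$. It is therefore enough to derive a contradiction from the assumption
\begin{equation}\label{small}
|S|\le kN/8.
\end{equation}
We work with the parabolas $y=g(x,b)+c$, where $b\in B$, $c\in C$, and
\[g(x,z)=(z-x)^3+x^3=3zx^2-3z^2x+z^3.\]
Expanding at $x=a$ gives
\begin{equation}\label{taylor}
g(a+t,z)=(z-a)^3+a^3+3zt(2a+t-z).
\end{equation}

\emph{Step 1: an auxiliary polynomial.} We claim that there is a non-zero linear combination $F(x,y,z)$ of the monomials
\[x^iy^jz^l,\qquad i+2j<kN,\quad l<k,\]
such that, in $\Fp[t,z]$,
\begin{equation}\label{conditions}
t^k\ \text{ divides }\ F\big(a+t,\ s+a^3+3zt(2a+t-z),\ z\big)\quad\text{for all }a\in A,\ s\in S.
\end{equation}
The number of these monomials is $k\sum_{0\le j<kN/2}(kN-2j)\ge k^3N^2/4$. In the first two arguments of $F$ in \eqref{conditions}, every term has $z$-degree at most twice its $t$-degree. After expansion, the coefficient of $t^m$ is thus a polynomial in $z$ of degree less than $k+2m$. So \eqref{conditions} amounts to at most
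\[N|S|\sum_{m=0}^{k-1}(k+2m)<2k^2N|S|\le k^3N^2/4\]
homogeneous linear equations in the coefficients of $F$, where we used \eqref{small}. There are more unknowns than equations, and the claim follows.

\emph{Step 2: $F$ vanishes on the parabolas.} Fix $b\in B$ and $c\in C$. The polynomial $F(x,g(x,b)+c,b)$ has degree less than $kN$ in $x$. By \eqref{taylor}, and by \eqref{conditions} with $z=b$ and $s=(b-a)^3+c$, it is divisible by $(x-a)^k$ for each of the $N$ elements $a\in A$. Hence it is zero.

Thus $F(x,y,b)$, as a polynomial in $y$ over the domain $\Fp[x]$, has the $N$ distinct roots $g(x,b)+c$. By the factor theorem, for every $b\in B$,
\begin{equation}\label{divides}
\prod_{c\in C}\big(y-g(x,b)-c\big)\ \text{ divides }\ F(x,y,b)\ \text{ in }\Fp[x,y].
\end{equation}

\emph{Step 3: the leading coefficient.} As $p\ne3$, the polynomial $F(x,3x^2y,z)$ is non-zero. Let $G(y,z)\ne0$ be its leading coefficient with respect to $x$. Then $\deg_yG<kN/2<p$ and $\deg_zG<k$. Replacing $y$ by $3x^2y$ in \eqref{divides} shows that $F(x,3x^2y,b)$ is a multiple of
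\[\prod_{c\in C}\big(3(y-b)x^2+3b^2x-b^3-c\big),\]
whose leading coefficient with respect to $x$ is $3^N(y-b)^N$. Now $G(y,b)$ is either zero or the leading coefficient of $F(x,3x^2y,b)$. In both cases it is divisible by $(y-b)^N$. Since this holds for all $b\in B$, Lemma \ref{wronskian} yields
\[(N-k+1)^2<k^2N/2\le N^2/2.\]
But $k\le N^{1/2}\le N/4+1$, so the left-hand side is at least $9N^2/16$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The bound is trivial if $A$ is empty or $p=3$. Otherwise, let $N=\lceil|A|/3\rceil$. Cubing is at most three-to-one, so $(A-A)^3$ has at least $N$ elements. Choose $A'\subset A$ and $C\subset(A-A)^3$ of size $N$. Since $16\cdot3^{3/2}<84$, Lemma \ref{three} gives
\[|(A-A)^3+(A-A)^3|\ge|(A'-A')^3+C|\ge\frac1{84}\min\{|A|^{3/2},\,p\}.\qedhere\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMRS}
E. Aksoy Yazici, B. Murphy, M. Rudnev, and I. Shkredov,
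\emph{Growth estimates in positive characteristic via collisions},
Int. Math. Res. Not. (2017), no. 23, 7148--7189.

\bibitem{BCPZZ}
J. Brakensiek, Y. Chen, A. Putterman, Z. Zhang, and K. Z. Zheng,
\emph{Algorithmic list decoding of Reed--Solomon codes up to capacity},
arXiv:2609.08005, 2026.

\bibitem{E}
G. Elekes, \emph{On the number of sums and products},
Acta Arith. \textbf{81} (1997), 365--367.

\bibitem{GK}
V. Guruswami and S. Kopparty, \emph{Explicit subspace designs},
Electronic Colloquium on Computational Complexity, Report TR13-060, 2013.

\bibitem{KMPV}
D. Koh, H. Nassajian Mojarrad, T. Pham, and C. Valculescu,
\emph{Four-variable expanders over the prime fields},
Proc. Amer. Math. Soc. \textbf{146} (2018), 5025--5034.

\bibitem{Q}
Le Quang-Ham, \emph{A planar algebraic Zarankiewicz theorem over prime fields},
arXiv:2609.33327, 2026.

\bibitem{L}
M. Lewko, \emph{A Szemer\'edi--Trotter theorem in arbitrary fields},
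arXiv:2609.27023, 2026.

\bibitem{MX}
C. Miao and R. Xie,
\emph{The Szemer\'edi--Trotter estimate in finite field with its applications},
arXiv:2609.35190, 2026.

\bibitem{R}
M. Rudnev,
\emph{On the number of incidences between points and planes in three dimensions},
Combinatorica \textbf{38} (2018), 219--254.

\bibitem{Y}
H.-H. H. Yu, \emph{Two proofs and a tight Szemer\'edi--Trotter theorem},
arXiv:2610.10649, 2026.

\bibitem{two}
\emph{A two-page proof of the Szemer\'edi--Trotter theorem in $\mathbb{F}^2$},
arXiv:2612.38644, 2026.

\end{thebibliography}
\end{document}
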